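\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Non-Perturbative Quantum Geometry of $SU(N)$ Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all non-perturbative corrections to the Nekrasov-Shatashvili free energy of pure $\mathcal N=2$ $SU(N)$ gauge theory at the multi-monopole point, for every $N$. We derive $N-1$ coupled exact quantization conditions from the quantum Seiberg-Witten curve, and prove that the periods entering them obey special geometry and Matone's relation exactly. The conditions are solved to all instanton orders and for arbitrary theta angles. The resulting multi-instanton series converges at sufficiently strong coupling, and its sum is an analytic continuation of the weak coupling free energy.
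\end{abstract}

\section{Introduction}

The subject of this work is the non-perturbative completion of the Nekrasov-Shatashvili (NS) free energy \cite{NS} of pure $\mathcal N=2$ gauge theory at strong coupling. Krefl \cite{K13,K14} proposed to read off such completions from the exact quantization condition of the associated quantum mechanical problem. For $SU(2)$ this is the cosine potential. Starting from the condition conjectured by Zinn-Justin and Jentschura \cite{ZJJ}, he obtained in \cite{K14} the 1- and 2-instanton corrections to the free energy. His derivation assumes that Matone's relation \cite{Mat} holds non-perturbatively, and it leaves an integration constant open at each order.

The rank one case has since been developed much further. Its exact WKB structure was studied in \cite{BD,KPT}. Formal trans-series are known to all instanton orders for the free energy \cite{GM22} and for the energy levels \cite{vSV}. In \cite{GMS} the weak and strong coupling free energies were related by a canonical transformation, using Painlev\'e III.

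For $SU(N)$ the weak coupling side is well understood. The free energy is the Yang function of the periodic Toda chain \cite{KT,MY} and the generating function of the corresponding opers \cite{BRT}. The quantum curve has also been studied with exact WKB and TBA methods \cite{Yan,PS}, and Williams \cite{Wil} showed that in cluster coordinates the traces of the monodromy are relativistic Toda Hamiltonians. Tunneling at the monopole point was computed for $N=3,4$ in \cite{GM26}, for a different spectral problem with a single quantization condition. Relations between perturbative and non-perturbative periods at higher genus were found recently, mainly for anharmonic oscillators \cite{TU,KKK,Gah,DTU}. To our knowledge, however, the instanton expansion of \cite{K14} has not been obtained for any $N>2$. The difficulty is that $N-1$ moduli have to be quantized at once, and that their instanton sectors mix.

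Here we solve this problem for all $N$. We construct holomorphic periods $t_k$ and $A_k$ near the multi-monopole point and derive the exact quantization conditions \eqref{EQC}. We prove that these periods have a prepotential $\F_D$ which obeys Matone's relation, see \eqref{SG}. The main result is that, for each $n\in\Z_{\ge0}^{N-1}$, the weak coupling free energy has an analytic continuation to large $\Lambda/\hbar$ of the form
\[
\F(a,\Lambda)=\F_D(n+\tfrac12,\Lambda)+\sum_{m\ne0}\F^{(m)}\,\xi_1^{m_1}\cdots\xi_{N-1}^{m_{N-1}}\,,\qquad
\log\xi_k\approx-\frac{4N\Lambda}{\hbar}\sin\frac{\pi k}{N}\,.
\]
The Coulomb parameters $a$ play the role of theta angles. The series converges, and all its coefficients are given by \eqref{Fm}. For $N=2$ this removes the assumptions of \cite{K14} and fixes its integration constants.

The plan is as follows. Section \ref{secCurve} introduces the quantum curve, the free energy and the semi-classical expansion. In section \ref{secExact} we construct the exact periods and derive the quantization conditions, which are solved in section \ref{secNP}. Appendix \ref{appMatone} derives Matone's relation at weak coupling, and appendix \ref{appWKB} contains the WKB estimates.

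Two caveats should be kept in mind. Our periods are actual functions, whose asymptotic expansions we determine to all orders. We expect them to be lateral Borel sums of these expansions, but we neither prove nor use this. Further, $N$ and $n$ are held fixed as $\Lambda/\hbar$ grows.

\section{SU(N) gauge theory}
\label{secCurve}

\subsection{The quantum curve}

We set $\hbar=1$, so that $\Lambda$ stands for $\Lambda/\hbar$. Unless stated otherwise, $j$ runs from $1$ to $N$, while $k$ and $l$ run from $1$ to $N-1$. The quantum Seiberg-Witten curve is
\begin{equation}\label{ODE}
P(\partial_\vartheta)\Psi=2\Lambda^N\cos\vartheta\;\Psi\,,\qquad
P(x)=\prod_j(x-r_j)=x^N-u\,x^{N-2}+\dots\,.
\end{equation}
For $N=2$ this is Mathieu's equation with energy $-u$. Its Fourier transform is the Baxter equation
\begin{equation}\label{Baxter}
Q(x+i)+Q(x-i)=V(x)Q(x)\,,\qquad V:=P/\Lambda^N\,.
\end{equation}
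We use the standard solutions $Q_\pm=G_\pm K_\pm$ of \cite{Gut,PG}, normalized as
\begin{equation}\label{Qdef}
\begin{split}
G_\pm(x)&=e^{\mp iN\pi/4}(2\pi\Lambda)^{N/2}\,\frac{e^{-N\pi x/2}\Lambda^{\mp iNx}}{\prod_j\Gamma(1\mp i(x-r_j))}\,,\\
K_\pm(x)&=\sum_{p\ge0}(-1)^p\sum_{\substack{n_1\ge1\\ n_{q+1}\ge n_q+2}}\ \prod_{q=1}^p\frac{1}{V(x\pm in_q)\,V(x\pm i(n_q+1))}\,.
\end{split}
\end{equation}
The series converges for large $\pm\im x$, and \eqref{Baxter} extends $Q_\pm$ to entire functions of $x$, $P$ and $\log\Lambda$. The Wronskian $W(x)=Q_+(x)Q_-(x+i)-Q_+(x+i)Q_-(x)$ is entire and has period $i$. From $G_\pm(x\mp i)=V(x)G_\pm(x)$ and the reflection formula for $\Gamma$ one finds
\begin{equation}\label{WK}
W(x)=\prod_j\big(1-e^{2\pi(r_j-x)}\big)\left(K_+(x)K_-(x+i)-\frac{K_+(x+i)K_-(x)}{V(x)V(x+i)}\right).
\end{equation}
The last factor tends to $1$ as $\re x\to\pm\infty$. Hence
\begin{equation}\label{Wz}
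W(x)=\prod_j\big(1-z_je^{-2\pi x}\big)=\sum_{k=0}^N(-1)^ke_k\,e^{-2\pi kx}\,,\qquad z_j=:e^{2\pi a_j}\,,
\end{equation}
where $e_k$ are the elementary symmetric polynomials in the $z_j$, with $e_0=e_N=1$.

On the lattice $a_j+i\Z$ the two solutions are proportional,
\begin{equation}\label{zeta}
Q_-=\zeta_j\,Q_+\,,\qquad\zeta_j\ne0\,,
\end{equation}
and so decay faster than exponentially in both directions. Therefore $\sum_{x\in a_j+i\Z}Q_+(x)e^{x\vartheta}$ solves \eqref{ODE}, and the $z_j$ are the Floquet multipliers. Writing $z_j=e^{i\theta_j}$ defines $N-1$ independent theta angles, which may be complex. Our spectral problem is to find $P$ for given $z_j$.

\subsection{Free energy}

Let $\mathcal M$ be the space of pairs $(P,\log\Lambda)$ with distinct $z_j$. It is connected, being the complement of an analytic hypersurface in $\mathbb C^N$. On $\mathcal M$ one has
\begin{equation}\label{weakform}
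\sum_jda_j\wedge d\log\zeta_j=2iN\,du\wedge d\log\Lambda\,.
\end{equation}
This is in essence a result of \cite{KT} (see also \cite{BRT}). A short derivation in our conventions is given in appendix \ref{appMatone}. We can thus define the free energy by
\begin{equation}\label{Fdef}
d\F=i\sum_j\log\zeta_j\,da_j-2Nu\,d\log\Lambda\,.
\end{equation}
It is determined up to a constant and a term $2\pi\sum_jl_ja_j$ with $l_j\in\Z$. Equalities for $\F$ are meant modulo these terms.

For small $\Lambda$, $\F$ is the Yang function of the Toda chain. Up to normalization conventions, this is the NS limit of the gauge theory free energy, including the classical and one-loop terms \cite{NS,KT,MY}. We quote this fact only to justify the name. Since $\mathcal M$ is connected, every germ of \eqref{Fdef} is an analytic continuation of the weak coupling free energy.

\subsection{Semi-classical expansion}

Put
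\[
x=\Lambda X\,,\qquad X=2\cos\phi\,,\qquad\phi_k=\frac{\pi k}{N}\,,\qquad s_k=\sin\phi_k\,,\qquad X_k=2\cos\phi_k\qquad(0\le k\le N)\,,
\]
with $0<\re\phi<\pi$. At the multi-monopole point $V=2\cos N\phi$, and the classical curve has nodes at $X_1,\dots,X_{N-1}$ \cite{DS}. By Lagrange interpolation, a general $P$ can be written as
\begin{equation}\label{tau}
V=2\cos N\phi+\frac{V_1}{\Lambda}\,,\qquad V_1=\frac{\sin N\phi}{\sin\phi}\sum_k\frac{s_k\tau_k}{\cos\phi-\cos\phi_k}\,,
\end{equation}
with moduli $\tau_k$. In particular,
\begin{equation}\label{utau}
u=N\Lambda^2-2\Lambda\sum_ks_k\tau_k\,.
\end{equation}
From now on $\Lambda\to\infty$ in a sector $|\arg\Lambda|\le\frac\pi2-\epsilon$. All estimates are uniform in this sector and for bounded $\tau$, and $c,C$ denote positive constants.

Inserting $Q=\exp\sum_{m\ge0}\Lambda^{1-m}S_m(X)$ into \eqref{Baxter} gives
\begin{equation}\label{S01}
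S_0=-N(\phi X-2\sin\phi)\,,\qquad S_1'=\frac{V_1}{2\sin N\phi}-\frac12(\log\sin N\phi)'\,,
\end{equation}
and determines the higher $S_m'$ recursively as polynomials in $\tau$. The perturbative quantum periods of the vanishing cycles are the formal series
\begin{equation}\label{that}
\hat t_k=\frac12+\sum_{m\ge1}\Lambda^{1-m}\Res_{X_k}S_m'=\tau_k+O(1/\Lambda)\,.
\end{equation}

We need two asymptotic statements, both proven in appendix \ref{appWKB}. The first is
\begin{equation}\label{W1}
\boxed{\ e_k=e^{A_k^0(\tau)}\left(\frac{\sqrt{2\pi}}{\Gamma(\frac12-\tau_k)}+o(1)\right),\qquad A^0_k(\tau):=4N\Lambda s_k-\sum_l\tau_l\log T_{kl}\ }
\end{equation}
with
\begin{equation}\label{T}
T_{kk}=16N\Lambda s_k^3\,,\qquad T_{kl}=\frac{\sin^2\frac12(\phi_k+\phi_l)}{\sin^2\frac12(\phi_k-\phi_l)}\quad(k\ne l)\,.
\end{equation}
As a check, \eqref{T} is the threshold matrix obtained from the classical periods in \cite[eq.~(1.10)]{DDGN}.

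The second concerns the intervals $I_j=(X_j,X_{j-1})$. Let $x=\Lambda X_*+id$, with $d\in[-1,1]$ and $X_*$ in a compact subset of $I_j$. Then, to all orders,
\begin{equation}\label{W2}
\frac{Q_-(x)}{Q_+(x)}\sim\exp\sum_{m\ge1}\Lambda^{1-m}c_{j,m}(\tau)\,,\qquad c_{k,m}-c_{k+1,m}=2\pi i\Res_{X_k}S_m'\,,
\end{equation}
where the $c_{j,m}$ are polynomials in $\tau$ which do not depend on $x$.

\section{Exact quantum geometry}
\label{secExact}

The errors in \eqref{W1} and \eqref{W2} are much larger than the effects we want to compute. We therefore first define the periods by an algebraic procedure, in which the quantization conditions are identities. The estimates then only serve to identify these periods.

\subsection{Euclid's algorithm}

Let $\Phi_N(y)=\prod_j(y+z_j)$, and let $R_N(y)$ be the polynomial of degree less than $N$ with $R_N(-z_j)=\zeta_j$. Its coefficients are entire in $(P,\log\Lambda)$. Indeed, if several $a_j$ collide modulo $i$, we can represent them near a point where $Q_+\ne0$. The corresponding $\zeta_j$ are then values of the single holomorphic function $Q_-/Q_+$, whose divided differences stay holomorphic.

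For $k=N,N-1,\dots,1$ we define
\begin{equation}\label{Euclid}
\begin{gathered}
Y_k=R_k(0)\,,\qquad\alpha_k=\Phi_k(0)\,,\qquad\Phi^*_{k-1}=R_k/Y_k\,,\\
\Phi_{k-1}=(\Phi_k-\alpha_k\Phi^*_{k-1})/y\,,\qquad R_{k-1}=\Phi^*_{k-1}-\beta_{k-1}\Phi_{k-1}\,,
\end{gathered}
\end{equation}
where $\beta_{k-1}$ is the coefficient of $y^{k-1}$ in $\Phi^*_{k-1}$. (The star is just a label.) We will see below that $Y_k\neq0$. Each $\Phi_k$ is monic of degree $k$, and $\Phi_k^*(0)=1$. Further, $\alpha_N=\beta_0=1$ and
\begin{equation}\label{Yab}
Y_k=1-\alpha_k\beta_k\qquad(k<N)\,.
\end{equation}
Read upwards, \eqref{Euclid} is the Szeg\H o recursion of orthogonal polynomials \cite{Sim},
\begin{equation}\label{Szego}
\Phi_k=y\Phi_{k-1}+\alpha_k\Phi^*_{k-1}\,,\qquad\Phi^*_k=\beta_ky\Phi_{k-1}+\Phi^*_{k-1}\,,\qquad\Phi_0=\Phi_0^*=1\,.
\end{equation}
Multiplying out gives
\begin{equation}\label{H}
e_k=H_k(\alpha,\beta):=\sum\beta_{p_1}\alpha_{q_1}\cdots\beta_{p_r}\alpha_{q_r}\,.
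\end{equation}
The sum runs over all $r\ge1$ and $0\le p_1<q_1<p_2<\dots<q_r\le N$ with $\sum_i(q_i-p_i)=k$. The only term without any of $\beta_1,\dots,\beta_{N-1}$ is $\alpha_k$. The $H_k$ are the Hamiltonians of the open relativistic Toda chain (cf.\ \cite{KMZ}), in accord with \cite{Wil}. What remains to be found is how $\alpha_k$ and $\beta_k$ depend on the moduli.

\subsection{Periods and quantization conditions}

Fix a positive integer $\rho$. We work first on the torus $|\tau_k|=\rho$, where the functions $1/\Gamma(\frac12-\tau_k)$ have no zeros. Write $f\simeq g$ for $f/g=1+O(e^{-c|\Lambda|})$.

On the torus, \eqref{W1} gives $\log|e_k|=4Ns_k\re\Lambda+O(\log|\Lambda|)$. Since
\begin{equation}\label{concave}
2s_k-s_{k-1}-s_{k+1}>0\,,
\end{equation}
the ratios $e_{k-1}e_{k+1}/e_k^2$ are exponentially small. By Rouch\'e's theorem we can order the multipliers such that $z_j\simeq e_j/e_{j-1}$, and then $z_{k+1}/z_k$ is exponentially small. Moreover,
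\[
\frac{\re a_j}{\re\Lambda}\to\frac{2N}{\pi}(s_j-s_{j-1})\,.
\]
This is the mean of $2\cos\phi$ over $[\phi_{j-1},\phi_j]$, and so lies in $I_j$. Hence \eqref{W2} applies to a suitable point of $a_j+i\Z$ and gives the expansion of $\zeta_j$. In particular, $\zeta_j$ and $1/\zeta_j$ are bounded.

We claim that $\Phi_k$ has roots $y_1,\dots,y_k$ with
\begin{equation}\label{claim}
y_j\simeq-z_j\,,\qquad R_k(y_j)\simeq\zeta_j/\zeta_{k+1}\,,
\end{equation}
where $\zeta_{N+1}:=1$. This is true for $k=N$. Assume it for some $k$, and put $L_j=\prod_{l\le k,\,l\ne j}y_l/(y_l-y_j)$. Then $L_k\simeq1$, while $L_j$ is exponentially small for $j<k$. Lagrange interpolation gives $Y_k=\sum_{j\le k}L_jR_k(y_j)$, and $\alpha_k=\prod_{j\le k}(-y_j)$. Therefore
\begin{equation}\label{trop}
Y_k\simeq\zeta_k/\zeta_{k+1}\,,\qquad\alpha_k\simeq e_k\,.
\end{equation}
From \eqref{Euclid} we also have
\[
\frac{\Phi_{k-1}(y)}{\Phi_k(y)}=\sum_{j\le k}\frac{\mu_j}{y-y_j}\,,\qquad
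\mu_j=-\frac{\alpha_k\Phi^*_{k-1}(y_j)}{y_j\Phi_k'(y_j)}=L_j\Phi^*_{k-1}(y_j)\,.
\]
Here $\mu_k\simeq1$, and the other $\mu_j$ are non-zero and exponentially small. Let $j<k$. On the disc $|y-y_j|\le2|\mu_jy_j|$ the terms other than the $j$-th add up to a function $\simeq1/y_j$. By Rouch\'e's theorem, $\Phi_{k-1}$ has a root $y_j'$ with $y_j'-y_j\simeq-\mu_jy_j$. At this root
\[
R_{k-1}(y_j')=\frac{\Phi_k(y_j')}{\alpha_k}\simeq-\frac{\mu_jy_j\Phi_k'(y_j)}{\alpha_k}=\Phi^*_{k-1}(y_j)\simeq\frac{\zeta_j}{\zeta_k}\,.
\]
This proves \eqref{claim} and \eqref{trop} on the torus for all $k$.

We pass to the polydisc $|\tau_k|\le\rho$ by the maximum principle. The function $Y_Ne^{-c_{N,1}}-1$ is holomorphic on the polydisc and small on the torus, hence small throughout. So $Y_N$ has no zeros, and the first step of \eqref{Euclid} is holomorphic. The argument now applies to $Y_{N-1}$, and so on. Thus all $\alpha_k$ and $\beta_k$ are holomorphic on the polydisc. Applying it to any truncation of \eqref{W2} shows that $Y_k\sim-e^{2\pi i\hat t_k}$ there, for $k<N$. We can therefore define holomorphic periods $t_k$ by
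\begin{equation}\label{tdef}
\boxed{\ Y_k=-e^{2\pi it_k}\,,\qquad t_k\sim\hat t_k\ }\,.
\end{equation}
As $t=\tau+O(1/\Lambda)$ and $\rho$ is arbitrary, the $t_k$ are coordinates on any bounded region once $|\Lambda|$ is large.

On the torus, \eqref{W1}, \eqref{trop} and $\alpha_k\beta_k=1+e^{2\pi it_k}$ imply
\[
\alpha_ke^{-A_k^0(\tau)}\to\frac{\sqrt{2\pi}}{\Gamma(\frac12-\tau_k)}\,,\qquad
\beta_ke^{A_k^0(\tau)}\to\frac{\sqrt{2\pi}\,e^{i\pi\tau_k}}{\Gamma(\frac12+\tau_k)}\,.
\]
These limits again extend to the polydisc. We define the dual periods $A_k$ by
\begin{equation}\label{ab}
\alpha_k=\frac{\sqrt{2\pi}\,e^{A_k}}{\Gamma(\frac12-t_k)}\,,\qquad\beta_k=\frac{\sqrt{2\pi}\,e^{i\pi t_k-A_k}}{\Gamma(\frac12+t_k)}\,.
\end{equation}
The two definitions agree by the reflection formula. Using the first for $\re t_k\le0$ and the second for $\re t_k\ge0$, we see that $e^{A_k}$ is holomorphic and has no zeros. Its logarithm can be chosen such that
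\begin{equation}\label{Alead}
A_k=A_k^0(t)+o(1)\,.
\end{equation}
With \eqref{H} we arrive at the exact quantization conditions. Equation \eqref{ODE} has the Floquet multipliers $z_1,\dots,z_N$ if and only if, for $k=1,\dots,N-1$,
\begin{equation}\label{EQC}
\boxed{\ H_k\left(\frac{\sqrt{2\pi}\,e^{A}}{\Gamma(\frac12-t)}\,,\ \frac{\sqrt{2\pi}\,e^{i\pi t-A}}{\Gamma(\frac12+t)}\right)=e_k(z_1,\dots,z_N)\ }\,.
\end{equation}

As a check, take all $t_k$ to be negative half-integers. Then $\beta_k=0$ and $\Phi^*_{N-1}=1$, so that all $\zeta_j$ coincide. This is the known quantization condition of the real periodic Toda chain \cite{PG,KT}.

\subsection{Special geometry}

For polynomials $f,g$ depending on parameters, put
\[
\langle f,g\rangle=\sum_{f(y)=0}d\log y\wedge d\log g(y)\,.
\]
Let $f$ be monic and $g(0)=1$, with all roots of $fg$ simple and non-zero. The expression $y^{-1}d\log f\wedge d\log g$, with $d$ taken at fixed $y$, is rational in $y$ and has no residue at $0$ or $\infty$. The residue theorem gives $\langle f,g\rangle=\langle g,f\rangle$. Together with \eqref{Euclid} this yields, for generic $\alpha$ and $\beta$,
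\[
\langle\Phi_{k+1},\Phi_k^*\rangle=\langle\Phi^*_k,y\Phi_k\rangle=\langle\Phi_k,\Phi_k^*\rangle=d\log\alpha_k\wedge d\log Y_k+\langle\Phi_k,\Phi^*_{k-1}\rangle\,.
\]
Summing over $k$, we find
\begin{equation}\label{AL}
\langle\Phi_N,\Phi^*_{N-1}\rangle=\sum_kd\log\alpha_k\wedge d\log Y_k=\sum_kd\log Y_k\wedge d\log\beta_k\,.
\end{equation}
The right-hand side is the familiar Ablowitz-Ladik form $\sum_kd\beta_k\wedge d\alpha_k/Y_k$, cf.\ \cite{Sim}. By continuity, \eqref{AL} holds whenever the $z_j$ are distinct and no $Y_k$ vanishes.

On the moduli space the left-hand side is $2\pi\sum_jda_j\wedge d\log\zeta_j$, since $Y_N$ drops out by $\sum_jda_j=0$. The right-hand side is $2\pi i\sum_kdA_k\wedge dt_k$. Hence \eqref{weakform} becomes $\sum_kdA_k\wedge dt_k=2N\,du\wedge d\log\Lambda$, which extends to coinciding $z_j$ by continuity. We conclude that there is a holomorphic function $\F_D(t,\Lambda)$ with
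\begin{equation}\label{SG}
\boxed{\ A_k=\frac{\partial\F_D}{\partial t_k}\,,\qquad u=-\frac{\Lambda}{2N}\frac{\partial\F_D}{\partial\Lambda}\,,\qquad\Lambda\frac{\partial A_k}{\partial\Lambda}=-2N\frac{\partial u}{\partial t_k}\ }\,.
\end{equation}
The last equation is the $SU(N)$ version of the relation between perturbative and non-perturbative data of \cite{Alv,DU,K14}. Here it holds between functions, and not only between formal series.

It also fixes the full expansion of $A_k$. Inverting \eqref{that} in \eqref{utau} gives
\[
u\sim N\Lambda^2-2\Lambda\sum_ks_kt_k+\sum_{r\ge0}u_r(t)\Lambda^{-r}\,,
\]
with polynomials $u_r$. By Cauchy's estimates we may differentiate in $t$, so that $\Lambda\partial_\Lambda(A_k-A_k^0)=t_k-2N\partial_ku_0+O(1/\Lambda)$. In view of \eqref{Alead}, the constant term must vanish, {\it i.e.}, $u_0=\frac1{4N}\sum_kt_k^2+{\rm const}$. Integration from $\Lambda=\infty$ then gives
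\begin{equation}\label{Aexp}
A_k\sim4N\Lambda s_k-\sum_lt_l\log T_{kl}+2N\sum_{r\ge1}\frac{\partial_ku_r(t)}{r\,\Lambda^r}\,.
\end{equation}
Thus the asymptotic expansion of $\F_D$ is the perturbative strong coupling free energy, without the $\Lambda$-independent part of the massless monopole contribution. That part appears as the $\Gamma$-functions in \eqref{EQC}.

\section{NP corrections to SU(N) gauge theory}
\label{secNP}

\subsection{Solving the quantization conditions}

We now prescribe $z$ in a compact subset of $\{\prod_jz_j=1\}$, and $e_k$ will mean $e_k(z)$. By \eqref{W1}, the functions $e^{-A_k^0}(H_k-e_k)$ converge to $\sqrt{2\pi}/\Gamma(\frac12-t_k)$. The common zeros of the limits are non-degenerate and lie at
\[
t=\nu:=n+\tfrac12\,,\qquad n\in\Z_{\ge0}^{N-1}\,.
\]
Hence, in a bounded region and for large $|\Lambda|$, \eqref{EQC} has exactly one solution near each $\nu$, and no others. We fix $n$ and introduce the instanton counting parameters
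\begin{equation}\label{xi}
\xi_k:=\frac{\beta_k(\nu)}{2\pi i}=\frac{(-1)^{n_k}}{\sqrt{2\pi}\,n_k!}\,e^{-A_k(\nu)}\,.
\end{equation}

The solution is found in two steps. The first is algebraic and involves neither $\Lambda$ nor $n$. Since $H_k(\alpha,0)=\alpha_k$, the equations $H_k(\hat\alpha,b)=e_k$ have a unique solution $\hat\alpha(b)$ holomorphic near $b=0$. Its Taylor coefficients are polynomials in the $e_k$, obtained by iteration. The terms of \eqref{H} linear in $\beta_1,\dots,\beta_{N-1}$ give
\begin{equation}\label{M}
\hat\alpha_k=e_k-\sum_lM_{kl}b_l+O(b^2)\,,\qquad M_{kl}=\sum_{p=0}^{\min(k,l)-1}e_p\,e_{k+l-p}\,,
\end{equation}
where $e_q=0$ for $q>N$. We put
\begin{equation}\label{sigma}
\sigma_k(b)=\frac1{2\pi i}\log\big(1-\hat\alpha_k(b)\,b_k\big)\,.
\end{equation}
At fixed $z$ the left-hand side of \eqref{AL} vanishes. So there is a holomorphic function $\G(b)$ with
\begin{equation}\label{G}
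d\G=-2\pi i\sum_k\sigma_k\,d\log b_k\,,\qquad\G(0)=0\,.
\end{equation}
(For coinciding $z_j$ this follows by continuity.)

For the second step define
\begin{equation}\label{g}
g_k(b)=\frac{\beta_k(\nu+\sigma(b))}{\beta_k(\nu)}=\frac{n_k!\,e^{i\pi\sigma_k}}{\Gamma(n_k+1+\sigma_k)}\,e^{A_k(\nu)-A_k(\nu+\sigma)}\,,
\end{equation}
and consider the equations
\begin{equation}\label{fix}
b_k=2\pi i\,\xi_k\,g_k(b)\,.
\end{equation}
If $b$ solves them, then $t=\nu+\sigma(b)$ solves \eqref{EQC}. Indeed, $\beta_k(t)=b_k\ne0$ and $1-\alpha_k(t)b_k=e^{2\pi i\sigma_k}$, so that $\alpha(t)=\hat\alpha(b)$.

Let us treat the $\xi_k$ in \eqref{fix} as independent variables. By \eqref{Aexp}, $\partial_lA_k=O(\log|\Lambda|)$. On a polydisc $|b_k|\le c/\log|\Lambda|$ we therefore have $|g_k|\le2$ and $|\partial g_k/\partial b_l|\le C\log|\Lambda|$. The right-hand side of \eqref{fix} is a contraction of this polydisc provided that
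\begin{equation}\label{radius}
|\xi_k|\le c'/\log|\Lambda|\,,
\end{equation}
with $c'$ small enough. The fixed point $b(\xi)$ is holomorphic on \eqref{radius}. The actual values \eqref{xi} are exponentially small, and so lie inside this domain.

\subsection{Free energy}

By \eqref{SG}, the integral
\[
J(\sigma,\Lambda)=\int_0^\sigma\sum_k\log\frac{\beta_k(\nu+\sigma')}{\beta_k(\nu)}\,d\sigma_k'
\]
does not depend on the path for small $\sigma$. At the fixed point $b(\xi)$ we set
\begin{equation}\label{Fnp}
\F_{np}=\frac{\G(b)}{2\pi i}+\sum_k\sigma_k\log g_k-J(\sigma,\Lambda)=\sum_{m\ne0}\F^{(m)}\xi^m\,,
\end{equation}
where $m\in\Z_{\ge0}^{N-1}$ and $\xi^m=\prod_k\xi_k^{m_k}$. This function is holomorphic and of order $1/\log|\Lambda|$ on \eqref{radius}. So the series converges there, and with $|m|=\sum_km_k$,
\begin{equation}\label{bound}
|\F^{(m)}|\le C^{|m|}(\log|\Lambda|)^{|m|-1}\,.
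\end{equation}
From \eqref{G} and \eqref{fix} we obtain, at fixed $z$,
\begin{equation}\label{dFnp}
d\F_{np}=-\sum_k\sigma_k\,d\log\xi_k-\partial_\Lambda J\,d\Lambda\,.
\end{equation}

Now insert the actual values \eqref{xi}. The last equation in \eqref{SG} gives
\[
\Lambda\partial_\Lambda\log\xi_k=2N\partial_ku(\nu)\,,\qquad\Lambda\partial_\Lambda J=2N\Big(u(\nu+\sigma)-u(\nu)-\sum_k\sigma_k\partial_ku(\nu)\Big)\,.
\]
Hence
\[
\Lambda\frac{d}{d\Lambda}\big(\F_D(\nu,\Lambda)+\F_{np}\big)=-2N\,u(\nu+\sigma)\,.
\]
By \eqref{Fdef} this equals $\Lambda\partial_\Lambda\F$ at fixed $a$. So $\F-\F_D(\nu,\Lambda)-\F_{np}$ depends only on $a$. To determine it, we send $\Lambda\to\infty$. Then $\alpha$ stays bounded and $\beta\to0$, so that $\zeta_j/Y_N=\Phi^*_{N-1}(-z_j)\to1$. With the corresponding choice of logarithms in \eqref{Fdef}, the $a$-derivatives of $\F$ tend to zero. So do those of $\F_{np}$, by Cauchy's estimates. The difference is therefore a constant, which we absorb.

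This proves our main result. For each $n\in\Z^{N-1}_{\ge0}$, for $z$ in any compact set, and for sufficiently large $|\Lambda|$ with $|\arg\Lambda|\le\frac\pi2-\epsilon$, the weak coupling free energy has an analytic continuation given by the convergent series
\begin{equation}\label{main}
\boxed{\ \F(a,\Lambda)=\F_D(n+\tfrac12,\Lambda)+\sum_{m\ne0}\F^{(m)}\,\xi^m\ }\,.
\end{equation}

The coefficients follow from Good's form of Lagrange inversion \cite{Good}. It states that if $b_k=v_kg_k(b)$ with $g_k(0)\neq0$, then $[v^m]f(b)=[b^m]\,f\,g^m\det(\delta_{pq}-b_q\partial_q\log g_p)$ for holomorphic $f$, where the brackets extract Taylor coefficients. By \eqref{dFnp} we have $\xi_k\partial_{\xi_k}\F_{np}=-\sigma_k$. Hence, for any $k$ with $m_k>0$,
\begin{equation}\label{Fm}
\boxed{\ \F^{(m)}=-\frac{(2\pi i)^{|m|}}{m_k}\,[b^m]\left\{\sigma_k\prod_lg_l^{m_l}\,\det\left(\delta_{pq}-b_q\frac{\partial\log g_p}{\partial b_q}\right)\right\}\ }\,.
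\end{equation}
This is a polynomial in the $e_k$, in the $t$-derivatives of the $A_k$ at $\nu$, and in polygamma functions at $n_k+1$. By \eqref{Aexp}, its expansion in $1/\Lambda$ is fixed to all orders by \eqref{T} and the perturbative periods \eqref{that}.

\paragraph{1-instanton}
The terms with $|m|=1$ are
\[
\sum_ke_k\,\xi_k\,,\qquad\xi_k=\frac{(-1)^{n_k}}{\sqrt{2\pi}\,n_k!}\,e^{-4N\Lambda s_k}\prod_lT_{kl}^{\,n_l+1/2}\,\big(1+O(1/\Lambda)\big)\,.
\]
There are thus $N-1$ species of instantons. The $k$-th is weighted by the character of the $k$-th antisymmetric representation of $SU(N)$.

\paragraph{2-instanton}
With \eqref{M} and the digamma function $\psi$, the terms with $|m|=2$ are
\[
\frac12\sum_{k,l}\Big[\big(\partial_lA_k(\nu)+\delta_{kl}\,\psi(n_k+1)\big)\,e_ke_l-2\pi i\,M_{kl}\Big]\xi_k\xi_l\,.
\]
Different species interact through the threshold matrix, as $\partial_lA_k=-\log T_{kl}+O(1/\Lambda)$, and through $M_{kl}$. The analogue of the value $\theta=\pi/2$ singled out in \cite{K14} is $e_1=\dots=e_{N-1}=0$. There the 1-instanton terms vanish, and the 2-instanton terms reduce to $-i\pi\sum_k\xi_k\xi_{N-k}$.

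\paragraph{Higher instantons}
The individual terms of \eqref{main} depend on how the formal periods are completed to functions. The Fourier coefficients of $\F$ on the torus $|z_j|=1$ do not, and we can give the asymptotics of all of them.

Let $\omega_k$ be the fundamental weights, $\omega_0=\omega_N=0$ and $\omega(m)=\sum_km_k\omega_k$, and order weights by dominance. Assign the weight $\omega_k$ to $e_k$ and $\alpha_k$, and $-\omega_k$ to $b_k$ and $\beta_k$. The monomials of $H_k$ then carry the weights of the $k$-th antisymmetric representation, the highest being $\alpha_k$. By iteration, $\sigma_k$ equals $\frac1{2\pi i}\log(1-e_kb_k)$ plus monomials of negative weight. It follows that
\[
\F^{(m)}=\F^{(m)}_{\rm top}\prod_ke_k^{m_k}+\big(\text{monomials in the $e_k$ of weight below }\omega(m)\big)\,,
\]
where $\F^{(m)}_{\rm top}$ is \eqref{Fm} evaluated with $\sigma_k=\frac1{2\pi i}\log(1-b_k)$. The mode $z^{\omega(m)}=\prod_k(z_1\cdots z_k)^{m_k}$ therefore occurs in $\F^{(m')}$ only if $\omega(m')\ge\omega(m)$. By \eqref{concave}, adding a simple root to $\omega(m)$ strictly increases the action $\sum_km_ks_k$. Bounding the sum over $m'$ with \eqref{bound}, we find for each $m\ne0$
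\begin{equation}\label{Fourier}
\boxed{\ [z^{\omega(m)}]\,\F=\xi^m\Big(\F^{(m)}_{\rm top}+O(e^{-c|\Lambda|})\Big)\ }\,.
\end{equation}
The other non-constant modes follow by permuting the $z_j$.

\paragraph{Example: SU(2)}
Here $H_1=\alpha_1+\beta_1$, and \eqref{EQC} reads
\[
\frac{e^{A}}{\Gamma(\frac12-t)}+\frac{e^{i\pi t-A}}{\Gamma(\frac12+t)}=\sqrt{\frac2\pi}\,\cos\theta\,.
\]
This is the condition of \cite{ZJJ} used in \cite{K14}. One has $\G=\Li_2(be^{i\theta})+\Li_2(be^{-i\theta})$. The known expansion of the Mathieu characteristic values \cite[\S28.8]{DLMF}, together with \eqref{Aexp}, gives
\[
u\sim2\Lambda^2-2\Lambda t+\frac{4t^2+1}{32}+\frac{4t^3+3t}{512\Lambda}+\dots\,,\qquad A\sim8\Lambda-t\log32\Lambda+\frac{12t^2+3}{128\Lambda}+\dots\,.
\]
The 1-instanton shift of $u$ is $-2\cos\theta\,\xi\,\partial_tu$, and so contains the factor $1-(6n^2+14n+7)/(64\Lambda)+\dots$. This agrees with the fluctuation factor in \cite{K14}, where the ratio $\Lambda/\hbar$ of the Sine-Gordon model equals our $16\Lambda$.

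\paragraph{Example: SU(3)}
The quantization conditions are
\[
\alpha_1+\beta_1\alpha_2+\beta_2=e_1\,,\qquad\alpha_2+\beta_2\alpha_1+\beta_1=e_2\,,
\]
with $A_1=6\sqrt3\,\Lambda-t_1\log(18\sqrt3\,\Lambda)-t_2\log4+O(1/\Lambda)$, and likewise for $A_2$. They are linear in $\alpha$, and give
\[
e^{2\pi i\sigma_1}=\frac{\prod_j(1-b_1z_j)}{1-b_1b_2}\,,\qquad e^{2\pi i\sigma_2}=\frac{\prod_j(1-b_2/z_j)}{1-b_1b_2}\,.
\]
All instanton orders are therefore generated by
\[
\G=\sum_{j=1}^3\big(\Li_2(b_1z_j)+\Li_2(b_2/z_j)\big)-\Li_2(b_1b_2)\,.
\]

\paragraph{Other dyon points}
Replacing $\Lambda$ by $\Lambda e^{i\pi p/N}$ with integer $p$ changes \eqref{ODE} only by a shift of $\vartheta$. Since our results hold for $|\arg\Lambda|<\pi/2$, they cover for positive $\Lambda$ all multi-dyon points $u\approx N\Lambda^2e^{2\pi ip/N}$ with $|p|<N/2$. These are all $N$ such points for odd $N$, and all but one for even $N$.

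\appendix

\section{Derivation of Matone's relation}
\label{appMatone}

Both sides of \eqref{weakform} are holomorphic on the connected space $\mathcal M$. It thus suffices to consider small $\Lambda$ and distinct $r_j$ with $|r_j|<1/8$. We follow the factorization of \cite{KT}. By \eqref{WK} we can take $a_j$ close to $r_j$, and then $\sum_ja_j=0$. Write $Q_\pm=\tilde G_\pm e^{f_\pm}$, where $\tilde G_\pm$ is $G_\pm$ with $r_j$ replaced by $a_j$. The functions $f_\pm$ are small and holomorphic for $\pm\im x>-3/4$. There, $K_\pm=1+O(|x|^{1-2N})$ and Stirling's formula give
\[
f_\pm(x)=\pm\frac{i\Delta}{x}+O(x^{-2})\,,\qquad\Delta:=u-\frac12\sum_ja_j^2\,.
\]
For real $x$ define
\begin{align*}
\ell&=f_+(x-\tfrac i2)+f_-(x+\tfrac i2)\,,\\
\tilde\ell&=f_+(x+\tfrac i2)+f_-(x-\tfrac i2)+2N\log\Lambda-\sum_j\log\big((x-a_j)^2+\tfrac14\big)\,.
\end{align*}
Computing $W(x-\frac i2)$ as in \eqref{WK} and comparing with \eqref{Wz} gives $e^\ell=1+e^{\tilde\ell}$. Hence $\int_{\mathbb R}(d\ell\wedge d\tilde\ell)\,dx=0$, where the differentials of $\ell,\tilde\ell$ are taken in the moduli.

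We evaluate this integral term by term. The terms $df_+\wedge df_+$ and $df_-\wedge df_-$ vanish on closing the contour. The two mixed terms are the integrals of $df_+\wedge df_-$ along $\im x=\mp\frac12$ with opposite signs, and cancel. The behavior of $f_\pm$ at infinity gives $\int\ell\,dx=2\pi\Delta$. The remaining terms are given by residues at $x=a_j\pm\frac i2$. Altogether,
\begin{equation}\label{A1}
4\pi N\,d\Delta\wedge d\log\Lambda+2\pi i\sum_jda_j\wedge d\big(f_-(a_j)-f_+(a_j)\big)=0\,.
\end{equation}
On the other hand,
\[
\log\zeta_j={\rm const}+2iNa_j\log\Lambda+\sum_{j'}\log\frac{\Gamma(1-i(a_j-a_{j'}))}{\Gamma(1+i(a_j-a_{j'}))}+f_-(a_j)-f_+(a_j)\,.
\]
The summand is odd in $a_j-a_{j'}$, so it drops out of $\sum_jda_j\wedge d\log\zeta_j$. The second term contributes $2iN\,d(\frac12\sum_ja_j^2)\wedge d\log\Lambda$. By \eqref{A1}, the last two contribute $2iN\,d\Delta\wedge d\log\Lambda$. This proves \eqref{weakform}.

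\section{WKB estimates}
\label{appWKB}

We treat $Q_+$. The estimates for $Q_-$ follow by complex conjugation of $x$, $\Lambda$ and $\tau$.

\subsection{Approximate solutions}

Let $w=e^{-i\phi}$ and $\lambda=1/\Lambda$. Then $X=w+1/w$ and $e^{\pm iS_0'}=w^{\pm N}$. For $\im X\ge0$ we have $|w|\le1$ and $\im X\le|w|^{-1}-|w|$, so that
\begin{equation}\label{wbound}
|w|^{-1}\ge1+\tfrac12\im X\,.
\end{equation}
For $\chi=\exp\sum_{m=0}^M\lambda^{m-1}S_m(X)$ define $E_\pm$ and $\varepsilon$ by
\[
\chi(x\pm i)=w^{\pm N}E_\pm\,\chi(x)\,,\qquad\chi(x+i)+\chi(x-i)=(V+\varepsilon)\chi(x)\,.
\]
Thus
\begin{equation}\label{defect}
w^N\varepsilon=w^{2N}(E_+-1)+(E_--1)-\lambda w^NV_1\,.
\end{equation}
The WKB recursion demands that this vanishes through order $\lambda^M$ at fixed $X$. At order $\lambda^m$, $m\ge2$, it expresses $(1-w^{2N})S_m'$ through products of derivatives $S_p^{(r)}$ with $p<m$, whose weights $p+r-1$ add up to $m$. By induction, $S_m'$ is rational in $w$ for $m\ge1$, has poles only at $w^{2N}=1$, and is $O(X^{-m})$ at infinity. In the upper half-plane we choose
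\begin{equation}\label{S1}
S_1=-\frac{iN\phi}{2}-\frac12\log(1-w^{2N})+\sum_l\tau_l\log\frac{1-we^{i\phi_l}}{1-we^{-i\phi_l}}\,,
\end{equation}
with logarithms vanishing at $w=0$, and $S_m(\infty)=0$ for $m\ge2$. By Stirling's formula and \eqref{Qdef}, $Q_+/\chi\to1$ as $\im x\to+\infty$ at fixed $\re x$.

We consider rays $x=\Lambda X_*+id$ of two types:
\begin{itemize}
\item[(i)] $X_*$ lies in a compact subset of some $I_j$, $d\ge-1$, and $M$ is arbitrary. Put $D=1+|X|$.
\item[(ii)] $X_*=X_k$, $d\ge L|\Lambda|^{1/2}$ with $L$ a large constant, and $M=1$. Put $D=d/|\Lambda|$.
\end{itemize}
In both cases $S_0''$ and $w^NV_1$ are $O(1/D)$, and $S_m'=O(D^{-m})$ for $1\le m\le M$, on a disc of radius $cD$ around $X$. At fixed $X$, the functions $E_\pm$ and \eqref{defect} are therefore holomorphic and bounded for $|\lambda|\le cD$. The Schwarz lemma gives
\begin{equation}\label{Schwarz}
E_\pm=1+O(|\lambda|/D)\,,\qquad w^N\varepsilon=O\big((|\lambda|/D)^{M+1}\big)\,.
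\end{equation}

\subsection{Error bounds}

Let a subscript $p\ge0$ denote evaluation at $x+ip$. The sequence $\chi_pv_p$ solves \eqref{Baxter} if
\[
v_p=1-\sum_{q>p}\varepsilon_qv_q\sum_{r=p}^{q-1}\frac{\chi_q^2}{\chi_r\chi_{r+1}}\,,
\]
as one checks by taking two differences. On bounded sequences, the operator on the right has norm at most
\[
\kappa=\sum_{q\ge1}|\varepsilon_q|\,U_q\,,\qquad U_q=\left|\frac{\chi_q}{\chi_{q-1}}\right|\,\sum_{r=0}^{q-1}\left|\frac{\chi_q}{\chi_{r+1}}\right|\left|\frac{\chi_{q-1}}{\chi_r}\right|\,.
\]
If $\kappa\le\frac12$, there is a solution with $|v_p-1|\le2\kappa$ and $v_p\to1$. Both $\chi v$ and $Q_+$ tend to zero along the ray, so their Wronskian vanishes. Having the same asymptotics, they are equal. Hence $Q_+/\chi=1+O(\kappa)$.

In case (i), \eqref{wbound} and \eqref{Schwarz} show that $|\chi_{p+1}/\chi_p|\le1+C/|\Lambda|$ for all $p$, and that this ratio is at most $\frac12$ for $p\ge C|\Lambda|$. Thus $U_q\le C|\Lambda||w_q|^N$, and $\kappa\le C|\Lambda|\sum_q(|\Lambda|+q)^{-M-1}$. We obtain
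\begin{equation}\label{errI}
Q_+/\chi=1+O(|\Lambda|^{1-M})\qquad(M\ge2)\,.
\end{equation}
Near $I_j$, the solution $Q_-$ has the same expansion, with the same $S_0$ and $S_m'$, except that the primitives $S_m$ with $m\geq1$ are continued from the lower half-plane. The lower and upper primitives differ by constants $c_{j,m}$. The difference $c_{k,m}-c_{k+1,m}$ is the integral of $S_m'$ counterclockwise around $X_k$. This proves \eqref{W2}.

In case (ii), put $\gamma=\frac12\re\lambda$ and $d_p=d+p$. Since $N\ge2$, we have for large $L$
\[
|\chi_{p+1}/\chi_p|\le(1+\gamma d_p)^{-2}(1+C/d_p)\le(1+\gamma d_p)^{-1}\,.
\]
Pairing the factors from both ends of the product gives $|\chi_q/\chi_{r+1}|\le(1+\gamma d_{q-1})^{-(q-1-r)/2}$. Hence $U_q\le C|w_q|^N(1+|\Lambda|/d_q)$. As $w_q^N\varepsilon_q=O(d_q^{-2})$, we obtain
\begin{equation}\label{errII}
Q_+/\chi=1+O\big(1/d+|\Lambda|/d^2\big)\,.
\end{equation}

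\subsection{The nodes}

Near the $k$-th node put $x=\Lambda X_k+id$, $h=(N/\Lambda s_k)^{1/2}$ and $\eta=hd$. Write $Q_\pm=C_\pm e^{-\pi kx}q_\pm(\eta)$, with
\[
C_\pm=\frac{e^{\mp i\pi k/2}\,e^{2N\Lambda s_k}}{h^{1/2}}\left(\frac{h}{2N(1-e^{\mp2i\phi_k})}\right)^{\tau_k}\prod_{l\ne k}\left(\frac{1-e^{\mp i(\phi_k-\phi_l)}}{1-e^{\mp i(\phi_k+\phi_l)}}\right)^{\tau_l}.
\]
Note that $hC_+C_-=e^{A_k^0(\tau)}$. For bounded $\eta$ we have $\phi-\phi_k=-ih\eta/(2N)+O(h^2)$ and $\Lambda S_0=-\pi kx+2N\Lambda s_k-\eta^2/4+O(h)$. Inserting this into \eqref{S1} and \eqref{errII} gives
\begin{equation}\label{match}
q_+(\eta)=\eta^{\tau_k-1/2}e^{-\eta^2/4}\big(1+O(\eta^{-2})+o(1)\big)\,,
\end{equation}
locally uniformly for $d>0$ and large $|\eta|$. By \eqref{tau}, equation \eqref{Baxter} becomes, for bounded $\eta$,
\begin{equation}\label{Weber}
\frac{q(\eta+h)-2q(\eta)+q(\eta-h)}{h^2}=\Big(\frac{\eta^2}{4}-\tau_k+O(h)\Big)q(\eta)\,.
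\end{equation}

Take any sequence $\Lambda\to\infty$ along which $\tau$ and $\arg\Lambda$ converge, and any lattices $d\in d_0+\Z$. By \eqref{match}, $q_+$ is bounded on some fixed interval of $|\eta|$. By \eqref{Weber} so are its second difference quotients, and hence also the first ones. The discrete Gronwall inequality extends these bounds to every bounded interval. By the Arzel\`a-Ascoli theorem a subsequence converges, together with its first difference quotient, to a solution of Weber's equation $q''=(\eta^2/4-\tau_k)q$. The limit has the behavior \eqref{match} on a ray with $|\arg\eta|<\pi/4$, so it is the parabolic cylinder function $D_{\tau_k-1/2}(\eta)$. As the sequence was arbitrary, the convergence is uniform in $\tau$, $\arg\Lambda$ and $d_0$. In the same way $q_-\to D_{\tau_k-1/2}(-\eta)$.

The Wronskian of these two limits is $\sqrt{2\pi}/\Gamma(\frac12-\tau_k)$ \cite[\S12.2]{DLMF}. Therefore, uniformly for $0\le d\le1$,
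\[
(-1)^ke^{2\pi kx}W(x)=hC_+C_-\left(\frac{\sqrt{2\pi}}{\Gamma(\frac12-\tau_k)}+o(1)\right).
\]
By \eqref{Wz}, the average of the left-hand side over $d\in[0,1]$ is $e_k$. This proves \eqref{W1}.

\begin{thebibliography}{99}
\small
\bibitem{NS} N.~Nekrasov and S.~Shatashvili, ``Quantization of integrable systems and four dimensional gauge theories,'' arXiv:0908.4052.
\bibitem{K13} D.~Krefl, ``Non-perturbative quantum geometry,'' arXiv:1311.0584.
\bibitem{K14} D.~Krefl, ``Non-perturbative quantum geometry II,'' arXiv:1410.7116.
\bibitem{ZJJ} J.~Zinn-Justin and U.~D.~Jentschura, ``Multi-instantons and exact results I, II,'' Ann. Phys. {\bf 313} (2004) 197 and 269.
\bibitem{Mat} M.~Matone, ``Instantons and recursion relations in $N=2$ SUSY gauge theory,'' hep-th/9506102.
\bibitem{BD} G.~Ba\c sar and G.~V.~Dunne, ``Resurgence and the Nekrasov-Shatashvili limit: connecting weak and strong coupling in the Mathieu and Lam\'e systems,'' arXiv:1501.05671.
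\bibitem{KPT} A.-K.~Kashani-Poor and J.~Troost, ``Pure $\mathcal N=2$ super Yang-Mills and exact WKB,'' arXiv:1504.08324.
\bibitem{GM22} J.~Gu and M.~Mari\~no, ``On the resurgent structure of quantum periods,'' arXiv:2211.03871.
\bibitem{vSV} A.~van Spaendonck and M.~Vonk, ``Exact instanton transseries for quantum mechanics,'' arXiv:2309.05700.
\bibitem{GMS} P.~Gavrylenko, A.~Marshakov and A.~Stoyan, ``Irregular conformal blocks, Painlev\'e III and the blow-up equations,'' arXiv:2006.15652.
\bibitem{KT} K.~K.~Kozlowski and J.~Teschner, ``TBA for the Toda chain,'' arXiv:1006.2906.
\bibitem{MY} C.~Meneghelli and G.~Yang, ``Mayer-cluster expansion of instanton partition functions and thermodynamic Bethe ansatz,'' arXiv:1312.4537.
\bibitem{BRT} J.~Baerman, G.~Ravazzini and J.~Teschner, ``Higher-rank Mathieu opers, Toda chain, and analytic Langlands correspondence,'' arXiv:2512.18744.
\bibitem{Yan} F.~Yan, ``Exact WKB and the quantum Seiberg-Witten curve for 4d $N=2$ pure $SU(3)$ Yang-Mills, Part I: Abelianization,'' arXiv:2012.15658.
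\bibitem{PS} F.~Peng and H.~Shu, ``TBA equations for $SU(r+1)$ quantum Seiberg-Witten curve: higher-order Mathieu equation,'' arXiv:2604.27794.
\bibitem{Wil} H.~Williams, ``Toda systems, cluster characters, and spectral networks,'' arXiv:1411.3692.
\bibitem{GM26} J.~Gu and M.~Mari\~no, ``Thou shalt not tunnel: Complex instantons and tunneling suppression in deformed quantum mechanics,'' arXiv:2602.20576.
\bibitem{TU} M.~T\"ure and M.~\"Unsal, ``Quantum geometry at arbitrary genus I: Anharmonic potentials,'' arXiv:2610.10940.
\bibitem{KKK} E.~O.~Kaya, E.~Konya and C.~Koz\c caz, ``Higher genera perturbative/non-perturbative relations,'' arXiv:2611.41734.
\bibitem{Gah} I.~Gahramanov, ``Perturbative/non-perturbative relations from $\beta$-ensembles,'' arXiv:2612.02271.
\bibitem{DTU} G.~V.~Dunne, M.~T\"ure and M.~\"Unsal, ``Constructive resurgence in multi-well systems: All nonperturbative physics from perturbation theory,'' arXiv:2612.06313.
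\bibitem{Gut} M.~C.~Gutzwiller, ``The quantum mechanical Toda lattice, II,'' Ann. Phys. {\bf 133} (1981) 304.
\bibitem{PG} V.~Pasquier and M.~Gaudin, ``The periodic Toda chain and a matrix generalization of the Bessel function recursion relations,'' J. Phys. A {\bf 25} (1992) 5243.
\bibitem{DS} M.~R.~Douglas and S.~H.~Shenker, ``Dynamics of $SU(N)$ supersymmetric gauge theory,'' hep-th/9503163.
\bibitem{DDGN} E.~D'Hoker, T.~T.~Dumitrescu, E.~Gerchkovitz and E.~Nardoni, ``Revisiting the multi-monopole point of $SU(N)$ $\mathcal N=2$ gauge theory in four dimensions,'' arXiv:2012.11843.
\bibitem{Sim} B.~Simon, {\it Orthogonal Polynomials on the Unit Circle}, AMS (2005).
\bibitem{KMZ} S.~Kharchev, A.~Mironov and A.~Zhedanov, ``Faces of relativistic Toda chain,'' hep-th/9606144.
\bibitem{Alv} G.~\'Alvarez, ``Langer-Cherry derivation of the multi-instanton expansion for the symmetric double well,'' J. Math. Phys. {\bf 45} (2004) 3095.
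\bibitem{DU} G.~V.~Dunne and M.~\"Unsal, ``Uniform WKB, multi-instantons, and resurgent trans-series,'' arXiv:1401.5202.
\bibitem{Good} I.~J.~Good, ``Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes,'' Proc. Cambridge Philos. Soc. {\bf 56} (1960) 367.
\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press (2010).
\end{thebibliography}

\end{document}
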